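\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lmma}[dfn]{Lemma}
\newtheorem{ppsn}[dfn]{Proposition}
\newtheorem{crlre}[dfn]{Corollary}
\newtheorem{rmrk}[dfn]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbc}{\mathbb{C}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbn}{\mathbb{N}}
\newcommand{\bbt}{\mathbb{T}}
\newcommand{\cla}{\mathcal{A}}
\newcommand{\clb}{\mathcal{B}}
\newcommand{\cld}{\mathcal{D}}
\newcommand{\cle}{\mathcal{E}}
\newcommand{\clh}{\mathcal{H}}
\newcommand{\clm}{\mathcal{M}}
\newcommand{\cls}{\mathcal{S}}
\newcommand{\clt}{\mathcal{T}}
\newcommand{\clu}{\mathcal{U}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sd}{Sd}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\spn}{span}
\newcommand{\prf}{\noindent\textit{Proof.} }
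\newcommand{\eop}{\hfill$\Box$\medskip}

\title{The dimension spectrum of quantum double suspensions and of products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chakraborty and Sundar proved that the quantum double suspension of a spectral triple is regular with finite simple dimension spectrum if the triple has the weak heat kernel asymptotic expansion (WHKAE). We remove this hypothesis. The suspension is regular with discrete dimension spectrum if and only if the original triple is, once the sign of the Dirac operator is adjoined. We determine the poles, with their orders, for every iterated suspension. For products the corresponding statement fails: there is a triple with simple dimension spectrum $\{1\}$ whose square has a zeta function with a natural boundary. We show that taking the product with a triple $X$ always preserves the meromorphic continuation of zeta functions if and only if $X$ has a heat kernel expansion. We also prove that WHKAE is strictly stronger than the usual heat kernel expansion.
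\end{abstract}

\section{Introduction}

The local index formula of Connes and Moscovici \cite{CM} computes the index pairing of a spectral triple $X=(\cla,\clh,D)$ from residues of zeta functions. It rests on two hypotheses. The first is regularity, which asks that $\cla$ and $[D,\cla]$ be smooth for the derivation $\delta=[|D|,\cdot]$. The second concerns the algebra generated from them by $\delta$. For each $b$ in this algebra, $\Tr(b|D|^{-s})$ should continue meromorphically to $\bbc$, with poles in a fixed discrete set called the dimension spectrum. Checking this directly takes a good deal of work, as in \cite{Connes} and \cite{PS}, so one wants constructions that preserve it. Two basic candidates are the quantum double suspension and the product.

The suspension $\Sigma^2$ was defined for $C^*$-algebras by Hong and Szyma\'nski \cite{HS}, and for spectral triples by Chakraborty and Sundar \cite{CS}. The main theorem of \cite{CS} is that WHKAE passes from $X$ to $\Sigma^2X$ and implies regularity and a finite simple dimension spectrum. Chakraborty and Saurabh \cite{CSa} computed the local index formula of $\Sigma^2X$ under the same hypothesis, and we know of no stability theorem without it. Products of regular triples are regular (Uuye \cite{Uuye}), and the zeta functions of a product are easy to continue when both factors have heat kernel expansions. Sufficient conditions for such expansions are given in \cite{EZ} and \cite{EI}, and their behaviour under perturbations of $D$ is studied in \cite{HMN}.

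In this article we find the exact hypothesis for each construction. For the suspension no heat kernel expansion and no growth condition is needed. The triple $\Sigma^{2n}X$ is regular with discrete dimension spectrum if and only if $X$ has these properties after $F=\operatorname{sign}(D)$ is adjoined to the algebra, and $F$ cannot be left out. Theorem \ref{suspension} gives the order of the poles at every point. Corollary \ref{consequences} says exactly when the dimension spectrum is simple and when it is finite.

One would like the same conclusion for products, but it is false. Theorem \ref{boundary} gives a regular triple $Z$ over the circle, with simple dimension spectrum $\{1\}$, such that the zeta function of $Z\times Z$ has the line $\Re s=2$ as a natural boundary. What is true is Theorem \ref{product}: the zeta functions of $X\times Y$ are meromorphic for every $Y$ whose zeta functions are meromorphic if and only if $X$ has a heat kernel expansion, with complex powers and logarithms allowed. The necessity of the expansion is the most substantial part of the paper. Corollary \ref{discrete} is the corresponding characterization for discrete dimension spectra.

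We also show that expansions of $\Tr(be^{-t|D|})$ and of $\Tr(be^{-t^2D^2})$ exist simultaneously, and that WHKAE implies the usual expansion. The reverse implication, asserted in \cite[Proposition 3.5]{CS}, needs an additional vanishing condition. In fact the noncommutative torus and the spin manifold $S^2\times S^1$ do not have WHKAE, contrary to \cite[Section 4.3]{CS}. Our theorem does apply to them. Numbered references to \cite{CS} are to the arXiv version.

The paper is arranged as follows. Section 2 contains the facts about Mellin transforms that we need. Section 3 compares the heat kernel expansions. Section 4 treats the suspension and works out examples, and Section 5 treats products. The last section extends the suspension theorem to Fr\'echet algebras, with no uniformity assumption.

\section{Mellin transforms and growth along vertical strips}

We write $\bbn=\{0,1,2,\dots\}$. For a continuous function $\phi$ on $(0,1]$ which is $O(t^{-p})$ for some $p$, we use the truncated Mellin transform
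\[
M\phi(s):=\int_0^1\phi(t)t^{s-1}dt,\qquad \Re s>p .
\]

\begin{dfn}\rm
We write $\phi\in\clm$ if $M\phi$ extends meromorphically to $\bbc$. We write $\phi\in\cle$ if for every $J$ there is a finite sum, with $z\in\bbc$ and $k\in\bbn$, such that
\begin{equation}\label{expansion}
\phi(t)=\sum_{z,k}c_{z,k}\,t^{-z}(\log t)^k+O(t^J)\qquad(t\to0+).
\end{equation}
The numbers $z$ that occur with $\Re z>-J$ and some $c_{z,k}\neq0$ are the exponents of $\phi$.
\end{dfn}

The class $\cle$ is an algebra. The next lemma is elementary; see \cite{GZ} for a related principle for Dirichlet series.

\begin{lmma}\label{module}
Let $\phi\in\cle$ satisfy \eqref{expansion}, and let $\psi\in\clm$ be $O(t^{-p})$. Then $\phi\psi\in\clm$, and
\[
M(\phi\psi)(s)-\sum_{z,k}c_{z,k}\,(M\psi)^{(k)}(s-z)
\]
is holomorphic on $\Re s>p-J$.
\end{lmma}
\prf The difference is the Mellin transform of a function which is $O(t^{J-p})$, and $J$ is arbitrary. \eop

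Taking $\psi=1$ shows that $\cle\subset\clm$. It also shows that the poles of $M\phi$ are the exponents of $\phi$, the order of a pole being one more than the highest power of $\log t$ attached to it.

\subsection{A criterion for the existence of an expansion}

Call a complex measure $\nu$ \emph{tempered} if it is carried by $\{0\}\cup[\epsilon,\infty)$ for some $\epsilon>0$ and $\int(1+\lambda)^{-p}d|\nu|<\infty$ for some $p\ge0$. For $\alpha>0$ put
\[
\theta_{\nu,\alpha}(t):=\int e^{-(t\lambda)^\alpha}d\nu(\lambda),\qquad
\zeta_\nu(s):=\int_{\lambda>0}\lambda^{-s}d\nu(\lambda).
\]
Then $\theta_{\nu,\alpha}(t)=O(t^{-p})$ as $t\to0+$, and Fubini's theorem gives
\begin{equation}\label{mellin}
M\theta_{\nu,\alpha}(s)=\frac1\alpha\Gamma\Big(\frac s\alpha\Big)\zeta_\nu(s)+\frac{\nu(\{0\})}{s}-\int_1^\infty\big(\theta_{\nu,\alpha}(t)-\nu(\{0\})\big)t^{s-1}dt .
\end{equation}
The last integral is entire and bounded on vertical strips. So $\theta_{\nu,\alpha}\in\clm$ if and only if $\zeta_\nu$ is meromorphic on $\bbc$.

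A meromorphic function $f$ on $\bbc$ has \emph{type at most $A$} if for all $a<b$ there are $C$ and $y_0$ such that $|f(s)|\le Ce^{A|\Im s|}$ whenever $a\le\Re s\le b$ and $|\Im s|\ge y_0$. Here $A$ must be the same for all strips. Such a function has finitely many poles in each vertical strip.

\begin{thm}\label{rigidity}
For a tempered measure $\nu$ the following are equivalent.
\begin{itemize}
\item[(1)] $\theta_{\nu,\alpha}\in\cle$ for some $\alpha>0$.
\item[(2)] $\zeta_\nu$ is meromorphic on $\bbc$ and has type at most $A$ for some $A>0$.
\item[(3)] $\zeta_\nu$ is meromorphic on $\bbc$ and has type at most $\epsilon$ for every $\epsilon>0$.
\item[(4)] $\theta_{\nu,\alpha}\in\cle$ for every $\alpha>0$.
\end{itemize}
\end{thm}
\prf Assume (1). On each vertical strip, $M\theta_{\nu,\alpha}$ is the sum of a rational function vanishing at infinity and a bounded function. By \eqref{mellin} and Stirling's formula, (2) holds with $A=2/\alpha$.

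Assume (2). Fix $\epsilon>0$ and $a<b$ with $b>p$. Choose $a'<a$ so negative that $\kappa:=A/(b-a')$ satisfies $\kappa(b-a)\le\epsilon$. For $s=\sigma+iy$ in the half strip $a'\le\sigma\le b$, $y\ge y_0$, put
\[
f(s):=\zeta_\nu(s)e^{-i\kappa(s-b)^2/2},\qquad\text{so that}\qquad |f(s)|=|\zeta_\nu(s)|e^{-\kappa(b-\sigma)y}.
\]
This function is bounded on $\sigma=b$ by absolute convergence, on $\sigma=a'$ by (2), and on the bottom edge. It is $O(e^{Ay})$ in between, so it is bounded by the Phragm\'en--Lindel\"of theorem. Hence $\zeta_\nu(s)=O(e^{\epsilon y})$ for $a\le\sigma\le b$. The lower half strip is treated with the opposite sign in the exponent. This proves (3).

Assume (3). Then $\Gamma(s/\alpha)\zeta_\nu(s)$ has finitely many poles in each strip and decays exponentially there. Apply Mellin inversion to $\theta_{\nu,\alpha}-\nu(\{0\})$ and move the contour to a line $\Re s=-J'<-J$ free of poles. The residues give \eqref{expansion}. This proves (4), and (4) implies (1). \eop

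The step from (3) to (4) is the classical one, used in \cite{CS} and \cite{EZ}. The step from (2) to (3) is Lindel\"of's convexity argument. It is the counterpart for Mellin transforms of the theorem of Fruchard and Zhang \cite{FZ} that an asymptotic expansion along one ray propagates to a sector.

\subsection{Families of meromorphic functions}

Let $\mathcal O(B)$ denote the Fr\'echet space of holomorphic functions on $B$.

\begin{lmma}\label{baire}
Let $E$ be a Fr\'echet space and let $u\mapsto f_u$ be an $r$-linear map from $E^r$ to the meromorphic functions on $\bbc$. Suppose that on some right half plane every $f_u$ is holomorphic and each value $f_u(s)$ is continuous in $u$. Then for every open disc $B$ there is a polynomial $q\ne0$ such that $u\mapsto qf_u$ maps $E^r$ continuously into $\mathcal O(B)$.
\end{lmma}
\prf We may enlarge $B$ so that it meets the half plane. Let $A_n$ be the set of $u$ for which $|qf_u|\le n$ on $B$ for some monic $q$ of degree at most $n$ with all its roots in $\overline B$. These sets cover $E^r$. They are closed, by compactness of the set of such $q$, Montel's theorem and the identity theorem. By Baire's theorem some $A_n$ has an interior point. For small $h\in E^r$, multilinearity writes $f_h$ as a signed sum of $2^r$ functions $f_u$ with $u\in A_n$. After scaling, we see that every $f_h$ has at most $2^rn$ poles in $B$, counted with multiplicity.

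Choose $u$ for which this number is largest, and let the zeros of $q$ be the poles of $f_u$ in $B$, with multiplicity. For any $h$, the function $f_{u+\lambda h}$ is a polynomial in $\lambda$ with extreme coefficients $f_u$ and $f_h$. For all but finitely many $\lambda$, its pole order at each point of $B$ is at least that of $f_u$ and that of $f_h$. By maximality, $qf_h$ is holomorphic on $B$. The closed graph theorem shows that $h\mapsto qf_h$ is separately continuous, and on Fr\'echet spaces this implies joint continuity. \eop

\section{Heat kernel expansions and the dimension spectrum}

All spectral triples $X=(\cla,\clh,D)$ in this paper are unital, meaning that $\cla$ contains the identity of $\clh\neq0$. They are also finitely summable, and $p$ denotes a number with $\Tr(1+|D|)^{-p}<\infty$. Let $F:=\operatorname{sign}(D)$, with $\operatorname{sign}(0)=1$.

Let $(\xi_n)$ be an orthonormal eigenbasis of $|D|$, with eigenvalues $\lambda_n$. If $T$ is an operator with $T(1+|D|)^{-j}$ bounded for some $j$, the measure with mass $\langle T\xi_n,\xi_n\rangle$ at $\lambda_n$ is tempered. The associated functions are
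\[
\theta_{T,\alpha}(t)=\Tr\big(Te^{-(t|D|)^\alpha}\big),\qquad \zeta_T(s)=\Tr(T|D|^{-s}),
\]
where the kernel of $D$ is omitted in $\zeta_T$.

For regular $X$, let $\clb(X)$ be the smallest $\delta$-invariant algebra containing $\cla$ and $[D,\cla]$. Let $\clb^F(X)$ be the smallest one which also contains $F$.

\begin{dfn}\rm
A regular triple $X$ \emph{has a dimension spectrum} if $\zeta_b$ is meromorphic on $\bbc$ for all $b\in\clb(X)$. The set of all poles of these functions is then denoted by $\Sd(X)$. It is \emph{discrete} if it has no accumulation point in $\bbc$, and \emph{simple} if all the poles are simple. The \emph{signed dimension spectrum} $\Sd^F(X)$ is defined in the same way with $\clb^F(X)$. We say that $X$ \emph{has a heat kernel expansion} if $\theta_{b,2}\in\cle$ for all $b\in\clb(X)$.
\end{dfn}

By Theorem \ref{rigidity} it makes no difference whether $e^{-t^2D^2}$ or $e^{-t|D|}$ is used in the last definition. In our notation, WHKAE of dimension $d\in\bbn$ \cite[Definition 3.1]{CS} says that $X$ is regular and that condition (1) below holds for all $b\in\clb^F(X)$.

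\begin{ppsn}\label{weak}
For a bounded operator $b$ and $d\in\bbn$ the following are equivalent.
\begin{itemize}
\item[(1)] The function $t^d\Tr(be^{-t|D|})$ has an asymptotic power series expansion.
\item[(2)] The function $t^d\Tr(be^{-t^2D^2})$ has an asymptotic power series expansion $\sum a_rt^r$, and $a_{d+1}=a_{d+3}=a_{d+5}=\dots=0$.
\end{itemize}
\end{ppsn}
\prf In either case both traces lie in $\cle$, by Theorem \ref{rigidity}. We can therefore read their expansions from \eqref{mellin}. Condition (1) says that the poles of $\Gamma(s)\zeta_b(s)$ are simple and lie in $\{1,\dots,d\}\cup(-\bbn)$. Condition (2) says that the poles of $\Gamma(s/2)\zeta_b(s)$ are simple and lie in $\{1,\dots,d\}\cup(-2\bbn)$. Each means that the poles of $\zeta_b$ are simple and lie in $\{1,\dots,d\}$. \eop

\section{Stability of the dimension spectrum under the quantum double suspension}

On $\ell^2(\bbn)$, let $S$ be the left shift, $N$ the number operator and $p_i$ the projection onto the $i$-th basis vector. Let $\cls$ be the algebra of rapidly decreasing matrices, and put $\clt:=\cls+\spn\{S^i,S^{*i}:i\in\bbn\}$. All tensor products of algebras are algebraic. Following \cite{CS}, we define
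\[
\Sigma^2X:=\big(\cla\otimes\cls+1\otimes\clt,\ \clh\otimes\ell^2(\bbn),\ D_0:=D\otimes1+F\otimes N\big).
\]
Thus $|D_0|=|D|\otimes1+1\otimes N$ and $\operatorname{sign}(D_0)=F\otimes1$. Gradings play no role in this section.

\subsection{The poles of the iterated suspensions}

Write $G_b:=M\theta_{b,1}$, and let $\ord_z$ denote the order of the pole at $z$, which is $0$ at a regular point. By \eqref{mellin},
\begin{equation}\label{orders}
\ord_z\zeta_b=\begin{cases}\ord_zG_b&\text{if }z\notin-\bbn,\\ \max(\ord_zG_b-1,\,0)&\text{if }z\in-\bbn.\end{cases}
\end{equation}
When the functions concerned are meromorphic, put
\[
\mu(z):=\sup_{b\in\clb^F(X)}\ord_zG_b,\qquad
\mu^\circ(z):=\max_{b\in\{1,F\}}\ord_zG_b,\qquad
\mu_n(z):=\sup_{b\in\clb(\Sigma^{2n}X)}\ord_zG_b .
\]
By \eqref{orders}, $\mu_n$ determines $\Sd(\Sigma^{2n}X)$ together with its multiplicities.

\begin{thm}\label{suspension}
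Let $n\ge1$. The triple $\Sigma^{2n}X$ is regular if and only if $X$ is regular. In that case, $\Sigma^{2n}X$ has a dimension spectrum if and only if $X$ has a signed dimension spectrum, and then for all $z\in\bbc$
\begin{equation}\label{formula}
\mu_n(z)=\max\Big\{\sup_{j\ge0}\mu(z+j),\ \max_{1\le j\le n}\mu^\circ(z-j)\Big\}.
\end{equation}
\end{thm}
\prf Let $\delta_0:=[|D_0|,\cdot]$. For $a\in\cla$, $k\in\cls$ and $c\in\clt$ we have
\begin{gather*}
[D_0,a\otimes k]=[D,a]\otimes k+Fa\otimes Nk-aF\otimes kN,\qquad [D_0,1\otimes c]=F\otimes[N,c],\\
\delta_0(b\otimes c)=\delta(b)\otimes c+b\otimes[N,c]\qquad(b\in\operatorname{Dom}\delta).
\end{gather*}
If $X$ is regular, it follows as in \cite{CS} that $\clb^F(X)\otimes\cls+\spn\{1,F\}\otimes\clt$ is a $\delta_0$-invariant algebra containing the generators of $\clb^F(\Sigma^2X)$. So $\Sigma^2X$ is regular. Conversely, $[D_0,a\otimes p_0]=[D,a]\otimes p_0$, and $|D_0|$ restricts to $|D|$ on the range of $1\otimes p_0$. Hence regularity of $\Sigma^2X$ implies that of $X$. The first assertion follows by induction, and so does the inclusion
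\begin{equation}\label{upper}
\clb(\Sigma^{2n}X)\subset\clb^F(X)\otimes\cls^{\otimes n}+\spn\{1,F\}\otimes\clt^{\otimes n}.
\end{equation}

Next, $[D_0,1\otimes S](1\otimes S^*)=-F\otimes1$, so $F\otimes1\in\clb(\Sigma^2X)$. The set of $b\in\clb^F(X)$ with $b\otimes p_0\in\clb(\Sigma^2X)$ is therefore a $\delta$-invariant algebra containing $\cla$, $[D,\cla]$ and $F$. So it is all of $\clb^F(X)$. Since $p_i=S^{*i}p_0S^i$, induction shows that $\clb(\Sigma^{2n}X)$ contains
\begin{align}
&b\otimes p_i\otimes p_0^{\otimes(n-1)}&&(b\in\clb^F(X),\ i\in\bbn),\label{first}\\
&b\otimes1^{\otimes j}\otimes p_0^{\otimes(n-j)}&&(b\in\{1,F\},\ 1\le j\le n).\label{second}
\end{align}
The zeta function of $b\otimes p_0^{\otimes n}$ is $\zeta_b$. So $X$ has a signed dimension spectrum if $\Sigma^{2n}X$ has a dimension spectrum.

Now assume that $X$ has a signed dimension spectrum. For $k\in\cls$, Taylor's formula gives
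\begin{equation}\label{taylor}
\Big|\Tr(ke^{-tN})-\sum_{j<J}\frac{(-t)^j}{j!}\Tr(kN^j)\Big|\le t^J\sum_i|k_{ii}|\,i^J .
\end{equation}
Also $\Tr e^{-tN}=(1-e^{-t})^{-1}$, and nonzero powers of $S$ and $S^*$ have zero diagonal. Thus for $c\in\clt^{\otimes n}$,
\begin{equation}\label{factor}
\theta_{b\otimes c,1}(t)=\theta_{b,1}(t)\Big(\sum_{j=-n}^{J-1}c_jt^j+O(t^J)\Big),
\end{equation}
where $c_j=0$ for $j<0$ if $c\in\cls^{\otimes n}$. By Lemma \ref{module}, $G_{b\otimes c}$ is meromorphic and
\begin{equation}\label{shift}
G_{b\otimes c}(s)-\sum_{j=-n}^{J-1}c_jG_b(s+j)\quad\text{is holomorphic on }\Re s>p-J.
\end{equation}
With \eqref{upper}, this shows that $\Sigma^{2n}X$ has a dimension spectrum and that $\le$ holds in \eqref{formula}.

For the element \eqref{first}, the second factor in \eqref{factor} is $e^{-it}$. By the Vandermonde determinant, linear combinations of these elements realize every vector $(c_0,\dots,c_{J-1})$. For \eqref{second}, the factor is $(1-e^{-t})^{-j}=t^{-j}+\cdots$. So for $b\in\{1,F\}$ every vector $(c_{-n},\dots,c_{J-1})$ is realized. Taking $J$ large and a coordinate vector in \eqref{shift} proves $\ge$ in \eqref{formula}. \eop

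\begin{crlre}\label{consequences}
Let $X$ be regular with a signed dimension spectrum, and let $n\ge1$.
\begin{itemize}
\item[(1)] $\Sd(\Sigma^{2n}X)$ is discrete if and only if $\Sd^F(X)$ is discrete.
\item[(2)] It is simple if and only if $\Sd^F(X)$ is simple and $\zeta_1,\zeta_F$ are holomorphic at $0,-1,\dots,1-n$.
\item[(3)] It is finite if and only if $\Sd^F(X)$ is simple and consists of positive integers. It is then simple and equal to $\{1,\dots,d+n\}$, where $d:=\max(\Sd^F(X)\cup\{0\})$.
\item[(4)] $\Sigma^{2n}X$ has a heat kernel expansion if and only if $\theta_{b,2}\in\cle$ for all $b\in\clb^F(X)$.
\end{itemize}
\end{crlre}
\prf We use \eqref{orders} and \eqref{formula} throughout.

(1) We have $\Sd^F(X)\subset\Sd(\Sigma^{2n}X)\subset(\Sd^F(X)\cup\{0\})+n-\bbn$. As $\Sd^F(X)$ lies in $\Re z\le p$, a bounded set meets only finitely many of the translates on the right.

(2) Simplicity means that $\mu_n\le2$ on $-\bbn$ and $\mu_n\le1$ elsewhere. Since $\mu\le\mu_n$, this forces $\Sd^F(X)$ to be simple. If $\Sd^F(X)$ is simple, the only possible violation is that $\mu^\circ(z-j)=2$ for some positive integer $z$ and some $1\le j\le n$. This happens exactly when $\zeta_1$ or $\zeta_F$ has a pole in $\{0,\dots,1-n\}$.

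(3) If $z\in\Sd^F(X)$ is not an integer, or if $z$ is an integer with $\mu(z)\ge2$, then $z-\bbn\subset\Sd(\Sigma^{2n}X)$. This proves necessity. Under the stated condition, $\mu_n\le1$, and $\mu_n$ is supported on the integers $z\le d+n$. It remains to see that $\mu^\circ(d)=1$. If $\dim\clh=\infty$, the abscissa of convergence of $\zeta_1$ is a pole by Landau's theorem, and no $\zeta_b$ has a pole to its right. So this abscissa is $d$. If $\dim\clh<\infty$, then $d=0$ and $G_1$ has residue $\dim\clh$ at $0$.

(4) By Theorem \ref{rigidity} we may replace $\theta_{b,2}$ by $\theta_{b,1}$ for both triples. Then use \eqref{upper}, \eqref{first} and \eqref{factor}. \eop

\begin{rmrk}\rm
The sign cannot be dispensed with. Take $\cla=\bbc$ and let $D$ have the simple eigenvalues $\pm m$, $m\ge1$, the sign being negative exactly when $m=2^{2^j}$ for some $j\in\bbn$. Then $\zeta_1$ is the Riemann zeta function, so $\Sd(X)=\{1\}$. But $\zeta_F(s)=\zeta_1(s)-2\sum_j(2^{-s})^{2^j}$ has the natural boundary $\Re s=0$, by Hadamard's gap theorem. So $\Sigma^2X$ has no dimension spectrum.
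\end{rmrk}

\subsection{Examples}

\subsubsection{Spin manifolds}

Let $X$ be the Dirac triple of a closed spin manifold of dimension $d$. The elements of $\clb^F(X)$ are classical pseudodifferential operators of order $0$. Their zeta functions are meromorphic, with simple poles in $d-\bbn$ \cite[Theorem 2.7]{GS}. Hence every $\Sigma^{2n}X$ is regular, with discrete dimension spectrum contained in $d+n-\bbn$. The functions $\zeta_1$ and $\zeta_F$ are holomorphic at $0$ (see \cite{APS} for the latter), so $\Sd(\Sigma^2X)$ is simple.

This can fail at the next step. On the unit sphere $S^2$, the operator $|D|$ has the eigenvalues $k\ge1$ with multiplicity $4k$. So on $S^2\times S^1$, with a circle of length $2\pi$,
\[
\Tr e^{-t^2D^2}\sim\frac{\sqrt\pi}{t}\Big(\frac2{t^2}-\frac13-\frac{t^2}{30}-\cdots\Big).
\]
The coefficient of $t$ is not zero, so $\zeta_1$ has a pole at $-1$. Therefore this triple does not have WHKAE, and the zeta function of $\Sigma^4X$ has a double pole at $s=1$.

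\subsubsection{The noncommutative torus}

Here $\clh=\ell^2(\bbz^2)\otimes\bbc^2$, the operator $D$ is off-diagonal, and $|D|$ is multiplication by $|\xi|$. The algebra is generated by unitaries $U,V$ which, up to phases, shift $\xi$ by $(1,0)$ and $(0,1)$. Every element of $\clb^F(X)$ is a finite sum of monomials $U^jV^k$ times matrix functions of $\xi$ that have expansions in smooth homogeneous terms of degrees $0,-1,-2,\dots$. Only the monomial $1$ contributes to the traces. If $f$ is smooth and homogeneous of degree $-j$, then $\sum_{\xi\ne0}f(\xi)|\xi|^{-s}$ is holomorphic except for at most a simple pole at $2-j$, with residue $\int_{|\xi|=1}f$ (compare \cite{EILS}). So $\Sd^F(X)$ is simple and contained in $2-\bbn$.

The element $b=U^*\delta(U)$ is multiplication by $f(\xi)=|\xi+(1,0)|-|\xi|$. The means of $f$ and $f^2$ on the circle $|\xi|=\rho>1$ are
\[
\sum_{k\ge1}\binom{1/2}{k}^2\rho^{1-2k}\qquad\text{and}\qquad1-2\sum_{k\ge1}\binom{1/2}{k}^2\rho^{2-2k}.
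\]
Thus $\zeta_b$ has poles at $1,-1,-3,\dots$, and $\zeta_{b^2}$ has poles at $2,0,-2,\dots$. In particular WHKAE fails. The only pole of $\zeta_1$ is at $2$, and $\zeta_F=0$. We conclude that $\Sigma^{2n}X$ is regular with simple dimension spectrum equal to $n+2-\bbn$.

\section{Products and the necessity of the heat kernel expansion}

In this section the grading $\gamma$ of an even triple is counted among the generators of $\clb(X)$, as the even local index formula requires. The product $X\times Y$ has the algebra $\cla_X\otimes\cla_Y$ and the usual Dirac operator:
\begin{itemize}
\item $D_X\otimes1+\gamma_X\otimes D_Y$ if $X$ is even, with grading $\gamma_X\otimes\gamma_Y$ if $Y$ is also even;
\item $D_X\otimes\gamma_Y+1\otimes D_Y$ if $X$ is odd and $Y$ is even;
\item $D_X\otimes1\otimes\sigma_1+1\otimes D_Y\otimes\sigma_2$, with grading $1\otimes 1\otimes\sigma_3$, if both are odd.
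\end{itemize}
The $\sigma_i$ are the Pauli matrices. In each case $D^2=D_X^2\otimes1+1\otimes D_Y^2$. We abbreviate $\theta_{T,2}$ to $\theta_T$.

Let $\nabla:=[D^2,\cdot]$. Let $\cld_j(X)$ be the span of the products $\nabla^{k_1}(x_1)\cdots\nabla^{k_r}(x_r)$ with $\sum k_i\le j$, where each $x_i$ lies in $\cla$ or $[D,\cla]$ or is the grading. Put $\cld(X):=\bigcup_j\cld_j(X)$. The Leibniz rule gives
\begin{equation}\label{leibniz}
\cld_l(X\times Y)\subset\sum_{i+j\le l}\cld_i(X)\otimes\cld_j(Y),
\end{equation}
with an extra factor $M_2(\bbc)$ if both triples are odd. Higson's criterion \cite[Theorem 4.26]{Higson} says that a triple is regular exactly when $\cld_j$ has analytic order at most $j$ for all $j$. So \eqref{leibniz} shows that a product of regular triples is regular, which is Uuye's argument \cite{Uuye}. The next lemma is a standard consequence of the same calculus.

\begin{lmma}\label{calculus}
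Let $X$ be regular.
\begin{itemize}
\item[(1)] If $T\in\cld_j(X)$, then $\zeta_T(s)=\sum_{l=0}^j\zeta_{b_l}(s-l)$ with $b_l\in\clb(X)$.
\item[(2)] Given $b\in\clb(X)$ and $J$, there are finitely many $T_j\in\cld_j(X)$ such that $\zeta_b(s)-\sum_j\zeta_{T_j}(s+j)$ is holomorphic on $\Re s>-J$ and bounded on vertical strips there.
\end{itemize}
Consequently, $X$ has a dimension spectrum if and only if $\theta_T\in\clm$ for all $T\in\cld(X)$. It has a heat kernel expansion if and only if $\theta_T\in\cle$ for all $T\in\cld(X)$.
\end{lmma}
\prf The identities $\nabla(b)=2\delta(b)|D|+\delta^2(b)$ and $|D|b=b|D|+\delta(b)$ give $\cld_j(X)\subset\sum_{l\le j}\clb(X)|D|^l$. This proves (1).

Let $\Lambda$ be $|D|$ plus the projection onto $\ker D$. By \cite[Theorem B.1]{CM} (see also \cite{Higson,Uuye}), for $T\in\cld(X)$ we have
\[
\Lambda^zT\sim\sum_{k\ge0}\binom{z/2}{k}\nabla^k(T)\Lambda^{z-2k},
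\]
with remainders of arbitrarily negative analytic order. Consider the operators that can be written, modulo any prescribed negative order, as finite sums $\sum_jT_j\Lambda^{-j}$ with $T_j\in\cld_j(X)$. By the displayed formula they form a $\delta$-invariant algebra, which therefore contains $\clb(X)$. Taking traces proves (2). The last assertions follow from \eqref{mellin} and from condition (3) of Theorem \ref{rigidity}. \eop

\subsection{A family of test triples}

Let $\clu_0$ be the space of smooth functions $u:\bbr\to\bbc$ which vanish on $(-\infty,0]$ and have bounded derivatives of all orders $k\geq0$. Put
\[
\hat u(z):=\int_0^\infty u(x)e^{-zx}dx,\qquad\phi_u(t):=\int_0^\infty u(x)e^xe^{-t^2e^{2x}}dx .
\]
Let $\clu$ consist of those $u\in\clu_0$ for which $\hat u$ extends to an entire function. It is a Fr\'echet space with the seminorms $\|u\|_{C^k}$ and $\sup_{|z|\le R}|\hat u(z)|$, and it is closed under differentiation and complex conjugation.

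Call $u\in\clu_0$ \emph{admissible} if it is real and $|u|\le1/2$. The admissible elements of $\clu$ span $\clu$. For admissible $u$, define $r(y)$ by
\[
\int_0^{r(y)}\big(1+u(\log\rho)\big)\,d\rho=y .
\]
Let $Q_u$ be the diagonal operator with eigenvalues $r_m:=r(m)$, $m\ge1$, and put $\vartheta_u(t):=\sum_me^{-t^2r_m^2}$. Our test triples are the odd triples
\[
Y_u:=\big(M_2(\bbc),\ \ell^2\oplus\ell^2,\ Q_u\oplus(Q_u+1)\big).
\]

\begin{lmma}\label{test}
Let $u$ be admissible. Then $\sum_mr_m^{-s}-(s-1)^{-1}-\hat u(s-1)$ extends to an entire function, and $\vartheta_u-\phi_u\in\cle$. The triple $Y_u$ is regular. It has a discrete dimension spectrum if $\hat u$ is meromorphic on $\bbc$, and the simple dimension spectrum $\{1\}$ if $u\in\clu$.
\end{lmma}
\prf We have $r(1)=1$ and $2y/3\le r(y)\le2y$. With $x=\log r(y)$ we have $\partial_y=(1+u(x))^{-1}e^{-x}\partial_x$. By induction,
\[
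|\partial_y^k\,r(y)^{-s}|\le C_k(1+|s|)^k\,r(y)^{-\Re s-k}\qquad(y\ge1).
\]
The Euler--Maclaurin formula now shows that $\sum_mr_m^{-s}-\int_1^\infty r(y)^{-s}dy$ is entire and of polynomial growth on vertical strips. The integral equals $(s-1)^{-1}+\hat u(s-1)$. Theorem \ref{rigidity}, applied to the counting measure of the $r_m$ minus $u(\log\rho)\,d\rho$, gives $\vartheta_u-\phi_u\in\cle$.

For the matrix units we have $\delta(e_{ij})=[D,e_{ij}]=(i-j)e_{ij}$. So $Y_u$ is regular and $\clb(Y_u)=M_2(\bbc)$. The off-diagonal units have zero zeta function, $\zeta_{e_{11}}(s)=\sum_mr_m^{-s}$, and $\theta_{e_{22},1}=e^{-t}\theta_{e_{11},1}$. The remaining claims follow from Lemma \ref{module} and \eqref{orders}. \eop

The following converse to Lemma \ref{module} is the key step.

\begin{ppsn}\label{multiplier}
Let $\nu$ be tempered and let $\theta:=\theta_{\nu,2}$. Suppose that $\theta\in\clm$ and that $\theta\phi_u\in\clm$ for all $u\in\clu$. Then $\theta\in\cle$.
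\end{ppsn}
\prf Let $\theta=O(t^{-p})$. Put $\phi_{n,u}(t):=\int_0^\infty u(x)e^{(2n+1)x}e^{-t^2e^{2x}}dx$, so that $|\phi_{n,u}(t)|\le C_n\|u\|_\infty t^{-2n-1}$. Integration by parts gives $2t^2\phi_{n+1,u}=\phi_{n,\,u'+(2n+1)u}$. Hence $\theta\phi_{n,u}\in\clm$ for all $n\in\bbn$ and $u\in\clu$.

Fix $n\ge1$. By Lemma \ref{baire} there is $s_0\in(p+1,p+2)$ such that
\[
\Phi(u):=M(\theta\phi_{n,u})(s_0)
\]
is a well defined continuous functional on $\clu$. So $|\Phi(u)|\le C(\|u\|_{C^k}+\sup_{|z|\le R}|\hat u(z)|)$ for some $k$ and $R$. By the Hahn--Banach and Riesz theorems,
\begin{equation}\label{split}
\Phi(u)=\Phi_1(u)+\int_{|z|\le R}\hat u(z)\,d\omega(z),
\end{equation}
where $\omega$ is a finite complex measure and $\Phi_1$ is linear with $|\Phi_1(u)|\le C\|u\|_{C^k}$.

If $u\in C_c^\infty(0,\infty)$, then $\phi_{n,u}$ is bounded and the integral defining $\Phi(u)$ converges. Thus $\Phi(u)=\int u(x)\kappa(x)dx$, where
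\[
\kappa(x):=e^{(2n+1)x}K(e^x),\qquad K(\rho):=\int_0^1t^{s_0-1}\theta(t)e^{-t^2\rho^2}dt .
\]
The function $K$ is bounded and is $O(\rho^{-1})$ at infinity. So the Laplace transform $\hat\kappa(w)=\int_0^\infty\kappa(x)e^{-wx}dx$ converges for $\Re w>2n$. Computing $\int_0^\infty K(\rho)\rho^{z-1}d\rho$ by Fubini's theorem, we get
\begin{equation}\label{barnes}
\tfrac12\Gamma(z/2)\,M\theta(s_0-z)=\int_0^1K(\rho)\rho^{z-1}d\rho+\hat\kappa(2n+1-z)\qquad(0<\Re z<1).
\end{equation}

We now use \eqref{split} to continue $\hat\kappa$. Put $h(x):=\int e^{-zx}d\omega(z)$. Then $\int u\,(\kappa-h)=\Phi_1(u)$ for $u\in C_c^\infty(0,\infty)$. Choose $\chi\in C_c^\infty(-1,1)$ whose integer translates $\chi_j=\chi(\cdot-j)$ sum to $1$. For large $\Re w$,
\[
\hat\kappa(w)=\int\frac{d\omega(z)}{w+z}+\int_0^1\chi(x)\big(\kappa(x)-h(x)\big)e^{-wx}dx+\sum_{j\ge1}\Phi_1(\chi_je^{-wx}).
\]
For $\Re w\ge0$ we have $\|\chi_je^{-wx}\|_{C^k}\le C(1+|w|)^ke^{-(j-1)\Re w}$. The right side therefore continues $\hat\kappa$ holomorphically to the region $\Re w>0$, $|w|>R$. It is $O(|w|^k)$ when $\Re w\ge1$ and $|w|\ge R+1$.

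By analytic continuation, \eqref{barnes} holds for $0<\Re z<2n+1$, $|\Im z|>R$. Its right side is $O(|z|^k)$ for $1/2\le\Re z\le2n$, $|\Im z|\ge R+1$. Since $\pi/4<1$, Stirling's formula gives $M\theta(s)=O(e^{|\Im s|})$ on the strip $s_0-2n\le\Re s\le s_0-1/2$, for large $|\Im s|$. To the right of this strip $M\theta$ is bounded. As $n$ was arbitrary, $M\theta$ has type at most $1$. By \eqref{mellin}, $\zeta_\nu$ has type at most $2$, and Theorem \ref{rigidity} gives $\theta\in\cle$. \eop

\subsection{The characterization}

\begin{thm}\label{product}
For a regular triple $X$, even or odd, the following are equivalent.
\begin{itemize}
\item[(1)] $X$ has a heat kernel expansion.
\item[(2)] $X\times Y$ has a dimension spectrum for every regular $Y$ that has one.
\item[(3)] $X\times Y$ has a dimension spectrum for every regular $Y$ with simple dimension spectrum $\{1\}$.
\end{itemize}
In that case, for $Y$ as in (2),
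\begin{equation}\label{sum}
\Sd(X\times Y)\subset(\Sd(X)\cup\{0\})+(\Sd(Y)\cup\{0\})-\bbn .
\end{equation}
\end{thm}
\prf Assume (1), and put $\Pi_X:=(\Sd(X)\cup\{0\})-\bbn$. By Lemma \ref{calculus} and \eqref{mellin}, if $T\in\cld_i(X)$ then $\theta_T$ lies in $\cle$ and has its exponents in $\Pi_X+i$. If $T'\in\cld_j(Y)$ then $\theta_{T'}\in\clm$, and $M\theta_{T'}$ has its poles in $\Pi_Y+j$. By \eqref{leibniz} and Lemma \ref{module}, the zeta function of an element of $\cld_l(X\times Y)$ is meromorphic, with poles in $\Pi_X+\Pi_Y+l$. Lemma \ref{calculus}(2) now gives (2) and \eqref{sum}. Clearly (2) implies (3).

Assume (3). We first claim that for every admissible $u$,
\begin{equation}\label{embed}
\cld_j(X)\otimes e_{11}\subset\cld_j(X\times Y_u).
\end{equation}
Since $e_{11}$ commutes with $D_{Y_u}$, it suffices to check the generators of $\cld_0(X)$. This is clear for $a\in\cla$. If $X$ is even, then
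\[
[D,a\otimes e_{11}]=[D_X,a]\otimes e_{11},\qquad(1\otimes e_{12})[D,1\otimes e_{21}]=\gamma_X\otimes e_{11}.
\]
If $X$ is odd, the same two expressions equal $[D_X,a]\otimes e_{11}\otimes\sigma_1$ and $1\otimes e_{11}\otimes\sigma_2$. Their product with the grading is $i[D_X,a]\otimes e_{11}\otimes1$. This proves \eqref{embed}.

Let $T\in\cld(X)$. The heat trace of $T\otimes e_{11}$ is $\theta_T\vartheta_u$, or twice this if $X$ is odd. By (3) and Lemmas \ref{calculus} and \ref{test}, $\theta_T\vartheta_u\in\clm$ for all admissible $u\in\clu$. For $u=0$ we have $\vartheta_0(t)=\frac{\sqrt\pi}{2t}-\frac12+O(t^J)$ for all $J$. So $1/\vartheta_0\in\cle$, and $\theta_T\in\clm$ by Lemma \ref{module}. As $\vartheta_u-\phi_u\in\cle$, it follows that $\theta_T\phi_u\in\clm$ for admissible $u\in\clu$, and by linearity for all $u\in\clu$. Proposition \ref{multiplier} gives $\theta_T\in\cle$, and Lemma \ref{calculus} gives (1). \eop

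From now on, fix a real smooth function $\eta$ with $0\le\eta\le1$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$.

\begin{crlre}\label{discrete}
Let $X$ be regular. The product $X\times Y$ has a discrete dimension spectrum for every regular $Y$ with a discrete dimension spectrum if and only if $X$ has a heat kernel expansion and each vertical strip contains only finitely many points of $\Sd(X)$.
\end{crlre}
\prf Sufficiency follows from \eqref{sum}, because dimension spectra lie in left half planes. For necessity, Theorem \ref{product} gives the heat kernel expansion. Taking for $Y$ the even triple $(\bbc,\bbc,0)$ shows that $\Sd(X)$ is discrete.

Suppose that a strip contains distinct points $z_1,z_2,\dots$ of $\Sd(X)$. Then $|\Im z_n|\to\infty$. By Lemma \ref{calculus}(2) there are $T_n\in\cld_{j_n}(X)$ such that $z_n+j_n$ is an exponent of $\theta_{T_n}$. Let $V$ be the rational span of the imaginary parts of the exponents of all the $\theta_{T_n}$. As $V$ is countable, we can choose real $\tau_n$ that are rationally independent modulo $V$ and satisfy $0<\Im z_n+\tau_n<1$. The function
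\[
u(x):=\eta(x)\sum_{n\ge1}2^{-n-1}(1+|\tau_n|)^{-n}\cos(\tau_nx)
\]
is admissible, and $\hat u$ is meromorphic with poles exactly at the points $\pm i\tau_n$. So $Y_u$ has a discrete dimension spectrum, and the non-real poles of $M\vartheta_u$ are exactly the points $1\pm i\tau_n$.

By the independence of the $\tau_n$, the number $z_n+j_n+1+i\tau_n$ is the sum of an exponent of $\theta_{T_n}$ and a pole of $M\vartheta_u$ in only one way. By Lemma \ref{module}, it is a pole of $M(\theta_{T_n}\vartheta_u)$. By \eqref{embed} and Lemma \ref{calculus}(1), $\Sd(X\times Y_u)$ contains $z_n+1+i\tau_n+l_n$ for some $l_n\in\bbn$. These points have distinct imaginary parts in $(0,1)$. Their real parts are bounded below, and they are bounded above by finite summability. So $\Sd(X\times Y_u)$ is not discrete, a contradiction. \eop

\subsection{A product with a natural boundary}

\begin{thm}\label{boundary}
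There is a regular triple $Z$ over $C^\infty(\bbt)$, with simple signed dimension spectrum $\{1\}$, for which the zeta function $\Tr|D_{Z\times Z}|^{-s}$ converges for $\Re s>2$ and has no meromorphic continuation across any point of $\Re s=2$.
\end{thm}
\prf For $j\ge1$ put $\tau_j:=4^j$, $L_j:=8^j$ and
\[
W_j(y):=e^{-\tau_j}e^{-(y-L_j)^2/2}\cos\big(\tau_j(y-L_j)\big),\qquad W:=\sum_jW_j .
\]
We first find an admissible $u\in\clu$ such that $\phi_u(t)$ is essentially $t^{-1}W(-\log t)$.

Let $g(y):=e^{-y}\exp(-e^{-2y})$. Its two-sided Laplace transform is $\frac12\Gamma(\frac{1+z}2)$. Dividing the two-sided Laplace transform of $W_j$ by it gives the entire function
\[
V_j(z):=\sqrt{2\pi}\,e^{-\tau_j}e^{-zL_j}\,\frac{e^{(z-i\tau_j)^2/2}+e^{(z+i\tau_j)^2/2}}{\Gamma(\frac{1+z}2)} .
\]
Let $v_j(x):=\frac1{2\pi i}\int_{\Re z=\sigma}V_j(z)e^{zx}dz$. This is a real function which does not depend on $\sigma$, and $v_j*g=W_j$. On the line $\Re z=\sigma$, Stirling's formula gives $|z|^k/|\Gamma(\frac{1+z}2)|\le C_{\sigma,k}e^{0.9|\Im z|}$. Hence
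\[
|v_j^{(k)}(x)|\le C'_{\sigma,k}\,e^{-\tau_j/10}e^{\sigma(x-L_j)}\qquad(\sigma\ge0,\ k\in\bbn).
\]
So $v:=\sum_jv_j$ has bounded derivatives of all orders, decays faster than any exponential at $-\infty$, and satisfies $v*g=W$. Its two-sided Laplace transform on $\Re z>0$ is $\sum_jV_j$. This sum is entire, because $|V_j(z)|\le C_R\exp(R8^j+R4^j-16^j/2)$ for $|z|\le R$.

It follows that $u:=c\eta v$ is an admissible element of $\clu$ for small $c>0$. For $t=e^{-y}$ we have $\int_\bbr v(x)e^xe^{-t^2e^{2x}}dx=e^y(v*g)(y)$. The contribution of $(1-\eta)v$ to this integral is entire in $t$. By Lemma \ref{test}, therefore,
\begin{equation}\label{heatZ}
\vartheta_u(t)-c\,t^{-1}W(-\log t)\in\cle .
\end{equation}

Let $Z:=(C^\infty(\bbt),L^2(\bbt)\oplus\ell^2,D_\bbt\oplus Q_u)$. Here $D_\bbt$ is the standard Dirac operator of the circle, and $f$ acts on $\ell^2$ as the scalar $f(1)$. Modulo smoothing operators, the elements of $\clb^F(Z)$ have the form $(f_1+f_2F)\oplus\lambda$ with $f_1,f_2\in C^\infty(\bbt)$ and $\lambda\in\bbc$. So $Z$ is regular, and by Lemma \ref{test} it has the simple signed dimension spectrum $\{1\}$.

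The heat trace $\theta:=\Tr e^{-t^2D_Z^2}$ lies in $\clm$. By \eqref{heatZ}, $\theta=ct^{-1}W(-\log t)+\psi$ with $\psi\in\cle$. The heat trace of $Z\times Z$ is $2\theta^2$, and
\[
\theta^2=c^2t^{-2}W(-\log t)^2+2\psi\theta-\psi^2 .
\]
The last two terms lie in $\clm$. With $z=s-2$, it thus suffices to show that $I(z):=\int_0^\infty W(y)^2e^{-zy}dy$ has the natural boundary $\Re z=0$.

For $i\ne j$ and $y\ge0$ we have $(y-L_i)^2+(y-L_j)^2\ge y^2/11$. So the cross terms in $W^2$ contribute an entire function to $I$. The integral of $\sum_jW_j^2e^{-zy}$ over $y<0$ is also entire. Modulo entire functions, then, $I(z)$ equals
\[
\frac{\sqrt\pi}2\sum_je^{-2\tau_j}e^{-zL_j}\Big(e^{z^2/4}+\tfrac12e^{(z-2i\tau_j)^2/4}+\tfrac12e^{(z+2i\tau_j)^2/4}\Big).
\]
The second and third terms have entire sums, because $\tau_j^2/L_j\to\infty$. What remains is $\frac{\sqrt\pi}2e^{z^2/4}\sum_je^{-2\cdot4^j}(e^{-z})^{8^j}$. This is a lacunary power series in $e^{-z}$ with radius of convergence $1$. By Hadamard's gap theorem, every point of $\Re z=0$ is singular. \eop

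\begin{rmrk}\rm
By Theorem \ref{product}, the triple $Z$ has no heat kernel expansion, and in particular it does not have WHKAE. Yet $\Sigma^{2n}Z$ has the simple dimension spectrum $\{1,\dots,n+1\}$, by Corollary \ref{consequences}. So Theorem \ref{suspension} goes beyond \cite{CS} even among triples with finite simple dimension spectrum.
\end{rmrk}

\section{Fr\'echet algebras and the smooth suspension}

Suppose that $\cla$ is a Fr\'echet $*$-algebra included continuously in $B(\clh)$. Its smooth suspension \cite[Section 5]{CS} consists of the operators
\[
\sum_{i,j}a_{ij}\otimes e_{ij}+1\otimes T_f .
\]
Here $(a_{ij})$ is rapidly decreasing in every seminorm of $\cla$, and $T_f$ is the Toeplitz operator with symbol $f\in C^\infty(\bbt)$. This is again a continuously included Fr\'echet $*$-algebra. To handle it, \cite{CS} assumes an expansion that is uniform on an auxiliary Fr\'echet algebra. Lemma \ref{baire} supplies all the uniformity that is needed.

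\begin{thm}
Theorem \ref{suspension} and parts (1)--(3) of Corollary \ref{consequences} hold without change for the iterated smooth suspensions.
\end{thm}
\prf The smooth suspension contains the algebraic one and has the same Dirac operator. So the necessity statements and the lower bound for $\mu_n$ carry over. The function $\mu^\circ$ depends only on the Dirac operator. By induction it is therefore enough to prove regularity, meromorphy and the upper bound in \eqref{formula} for $n=1$.

Let $X$ be regular. A \emph{word} $w(a_1,\dots,a_r)$ is a product of factors $F$, $\delta^k(a_i)$ and $\delta^k([D,a_i])$ in which each $a_i$ occurs once. The derivations are closed, so by the closed graph theorem each word is a continuous multilinear map $\cla^r\to B(\clh)$. Let $\mathcal J$ be the span of the series
\begin{equation}\label{series}
b=\sum_\iota w(a_1^\iota,\dots,a_r^\iota)\otimes k_\iota ,
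\end{equation}
where $w$ is a fixed word, $k_\iota\in\cls$, and $\sum_\iota\|a_1^\iota\|\cdots\|a_r^\iota\|\,\|k_\iota\|<\infty$ for all continuous seminorms on $\cla$ and $\cls$. The commutator formulas in the proof of Theorem \ref{suspension} can be applied termwise. They show that
\[
\mathcal J+\spn\{1\otimes T_f,\ F\otimes T_f:f\in C^\infty(\bbt)\}
\]
is a $\delta_0$-invariant algebra containing the smooth suspension and its commutators with $D_0$. This proves regularity.

Now let $X$ have a signed dimension spectrum. The diagonal of $T_f$ is constant, so $1\otimes T_f$ and $F\otimes T_f$ produce no new zeta functions. For $b$ as in \eqref{series}, the estimate \eqref{taylor} shows that
\[
G_b(s)-\sum_{j<J}\frac{(-1)^j}{j!}\sum_\iota\Tr(k_\iota N^j)\,G_{w(a_1^\iota,\dots,a_r^\iota)}(s+j)
\]
extends holomorphically to $\Re s>p-J$. Apply Lemma \ref{baire} to the multilinear map $(a_1,\dots,a_r)\mapsto G_{w(a_1,\dots,a_r)}$. On any disc, the $j$-th inner series converges locally uniformly after multiplication by a fixed polynomial. It is therefore meromorphic, and its pole at $z$ has order at most $\mu(z+j)$. This gives the required bound. \eop

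\begin{thebibliography}{99}

\bibitem{APS}
M.~F. Atiyah, V.~K. Patodi and I.~M. Singer.
Spectral asymmetry and Riemannian geometry III.
{\em Math. Proc. Cambridge Philos. Soc.}, 79:71--99, 1976.

\bibitem{CSa}
P.~S. Chakraborty and B.~Saurabh.
Local index formula for the quantum double suspension.
arXiv:1509.04978.

\bibitem{CS}
P.~S. Chakraborty and S.~Sundar.
The weak heat kernel asymptotic expansion and the quantum double suspension.
arXiv:1006.1739. See also: Quantum double suspension and spectral triples, {\em J. Funct. Anal.}, 260, 2011.

\bibitem{Connes}
A.~Connes.
Cyclic cohomology, quantum group symmetries and the local index formula for $SU_q(2)$.
{\em J. Inst. Math. Jussieu}, 3(1):17--68, 2004.

\bibitem{CM}
A.~Connes and H.~Moscovici.
The local index formula in noncommutative geometry.
{\em Geom. Funct. Anal.}, 5(2):174--243, 1995.

\bibitem{EI}
M.~Eckstein and B.~Iochum.
{\em Spectral Action in Noncommutative Geometry}.
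Springer, 2018. arXiv:1902.05306.

\bibitem{EZ}
M.~Eckstein and A.~Zaj\c{a}c.
Asymptotic and exact expansions of heat traces.
arXiv:1412.5100.

\bibitem{EILS}
D.~Essouabri, B.~Iochum, C.~Levy and A.~Sitarz.
Spectral action on noncommutative torus.
{\em J. Noncommut. Geom.}, 2:53--123, 2008.

\bibitem{FZ}
A.~Fruchard and C.~Zhang.
Remarques sur les d\'eveloppements asymptotiques.
{\em Ann. Fac. Sci. Toulouse Math.} (6), 8:91--115, 1999.

\bibitem{GZ}
A.~Gl\"ucksam and Y.~J. Zou.
A comparison test for meromorphic extensions.
arXiv:2601.05896.

\bibitem{GS}
G.~Grubb and R.~T. Seeley.
Weakly parametric pseudodifferential operators and Atiyah--Patodi--Singer boundary problems.
{\em Invent. Math.}, 121:481--529, 1995.

\bibitem{HMN}
E.-M. Hekkelman, E.~McDonald and T.~D.~H. van Nuland.
Multiple operator integrals, pseudodifferential calculus, and asymptotic expansions.
arXiv:2404.16338.

\bibitem{Higson}
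N.~Higson.
The residue index theorem of Connes and Moscovici.
In {\em Surveys in noncommutative geometry}, Clay Math. Proc. 6, pages 71--126. Amer. Math. Soc., 2006.

\bibitem{HS}
J.~H. Hong and W.~Szyma\'nski.
Quantum spheres and projective spaces as graph algebras.
{\em Comm. Math. Phys.}, 232:157--188, 2002.

\bibitem{PS}
A.~Pal and S.~Sundar.
Regularity and dimension spectrum of the equivariant spectral triple for the odd dimensional quantum spheres.
arXiv:0811.3810.

\bibitem{Uuye}
O.~Uuye.
Pseudo-differential operators and regularity of spectral triples.
arXiv:0911.0816.

\end{thebibliography}
\end{document}
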